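\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Eigenvalue thresholds for the connectivity of regular graphs of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mohar asked for the best upper bound on the second largest eigenvalue $\lambda_2$ that forces an $r$-regular graph of given order $n$ to be $(t+1)$-connected. For all $r\ge3$ and $1\le t\le r-1$, we show that this threshold converges to $\beta+(r-1)/\beta$, with an error bounded by a negative power of $n$. Here $\beta$ is the least non-backtracking spectral radius of a graph that can be cut off by $t$ vertices. If $t\ge\frac{r+2}{2}$, or if $t\ge\frac{3r}{8}$ and $r$ is large, then $\beta$ is a root of an explicit cubic, and we determine the threshold exactly for an infinite sequence of orders. We do the same for edge-connectivity for every $t\ge2$. In the remaining cases an explicit formula gives the guaranteed vertex-connectivity to within $3$. The limit always exceeds $2\sqrt{r-1}$, so all but finitely many $r$-regular Ramanujan graphs are $r$-connected. The exceptions persist for a long time: the largest $r$-regular graph with $\lambda_2\le2\sqrt{r-1}$ that is not $r$-connected has $r^{2\sqrt r+O(1)}$ vertices.
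\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have neither loops nor multiple edges. The adjacency, degree and Laplacian matrices of $G$ are $A(G)$, $D(G)$ and $L(G)=D(G)-A(G)$, and $\lambda_2(G)$ is the second largest eigenvalue of $A(G)$. We denote the vertex- and edge-connectivity by $\kappa(G)$ and $\kappa'(G)$, and the join of two graphs by $G\vee H$. The \emph{non-backtracking matrix} of a graph is indexed by its directed edges; its $(uv,xy)$ entry is $1$ if $v=x$ and $y\ne u$, and is $0$ otherwise. Throughout, $r\ge3$ and $q=\sqrt{r-1}$.

By a theorem of Fiedler~\cite{F}, an $r$-regular graph with $\lambda_2<r-t$ is $(t+1)$-connected, for $1\le t\le r-1$. Much work has gone into replacing $r-t$ by the best possible number. For edge-connectivity this was done by Cioab\u{a}~\cite{C} and by O, Park, Park and Zhang~\cite{OPPZ}. For vertex-connectivity, Zhang and Wang~\cite{ZW} settled $t=1$, and Wang and Zhou~\cite{WZ} studied even $t$. O and Sui~\cite{OS}, who also survey the earlier results, gave a threshold for every $t\ge2$ and decided when it is attained. In particular, they proved that $r-t$ cannot be improved when $t\ge\frac{r+2}{2}$.

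The extremal graphs in these results have only $O(r)$ vertices, and the thresholds can be far too small for larger graphs. For instance, the threshold for $r$-connectivity is $1$ when $r\ge4$, whereas large $r$-regular graphs have $\lambda_2\ge2q-o(1)$ by the Alon--Boppana theorem~\cite{N}. Mohar asked for the best threshold \emph{at a given order}; see~\cite[Section~1]{ABMOZ}. For $rn$ even, put
\[
\theta_n(r,t)=\min\{\lambda_2(G):\ G\text{ is $r$-regular of order $n$ and }\kappa(G)\le t\},
\]
and define $\theta'_n(r,t)$ in the same way with $\kappa'$ in place of $\kappa$. His question is to determine these numbers. Abiad, Brimkov, Mart\'{\i}nez-Rivera, O and Zhang~\cite{ABMOZ} proved bounds for multigraphs with $t=1$ that are attained at orders $5$ and $6$, together with general bounds that are not tight. Krivelevich and Sudakov~\cite{KS} proved that $\kappa\ge r-36\lambda^2/r$ if $r\le n/2$ and all nontrivial eigenvalues lie in $[-\lambda,\lambda]$. For Ramanujan graphs this gives $\kappa\ge r-144$.

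We treat Mohar's question for simple graphs of large order. Call a graph \emph{deficient} if it is connected, has maximum degree at most $r$, and is not $r$-regular. A \emph{$t$-piece} is a deficient graph whose vertex set is partitioned into a nonempty set $A$ of vertices of degree $r$ and an independent set $S$ with $|S|\le t$. For $2q<\lambda<r$, let $\beta>q$ satisfy $\lambda=\beta+\frac{r-1}{\beta}$, put $\mu=r-\lambda$ and $\nu=\frac{r-1}{\beta}-1$, and define
\begin{equation}\label{eq:tau}
\tau(\lambda)=\min_{\mu<k\le r}\ \max\Bigl\{k,\ \frac{k(k+\nu)(r+1-k)}{(\beta+1)(k-\mu)}\Bigr\},
\end{equation}
where $k$ ranges over real numbers.

\begin{thm}\label{thm:limit}
Let $1\le t\le r-1$.
\begin{enumerate}
\item[$(i)$] The non-backtracking spectral radii of the $t$-pieces have a least value $\beta_t$, and $q<\beta_t<r-1$. As $n\to\infty$ with $rn$ even,
\[
\theta_n(r,t)=\rho(r,t)+O(n^{-\gamma}),\quad\text{where}\quad
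\rho(r,t)=\beta_t+\frac{r-1}{\beta_t},\quad \gamma=2\log_{r-1}\beta_t-1>0.
\]
\item[$(ii)$] Let $2q<\lambda<r$. If $t<\tau(\lambda)$, then $\rho(r,t)>\lambda$. If $t\ge\tau(\lambda)+3$, then $\rho(r,t)\le\lambda$.
\end{enumerate}
\end{thm}

Finding $\beta_t$ is a finite computation, and $(ii)$ determines to within $3$ the connectivity that a bound on $\lambda_2$ guarantees in large graphs. In most cases we can find the threshold itself, with no error term. Given positive integers $a,t,b$, let $p_0=1$ and
\begin{equation}\label{eq:p}
\begin{gathered}
p_1(x)=x-r+t+a,\qquad p_2(x)=(x-r+b+1)\,p_1(x)-ab,\\
p_{i+1}(x)=x\,p_i(x)-(r-1)\,p_{i-1}(x)\quad(i\ge2).
\end{gathered}
\end{equation}
Let $\vartheta_h$ be the largest root of $p_h$, and let
\[
n_h=a+t+tb\,\bigl(1+(r-1)+\dots+(r-1)^{h-2}\bigr).
\]

\begin{thm}\label{thm:exact}
Let $2\le t\le r-1$, and consider the following three cases.
\begin{enumerate}
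\item[$(i)$] $\Theta_n=\theta_n(r,t)$ and $(a,b)=(r+1-t,\,t-1)$, where
\begin{equation}\label{eq:range}
(t-1)\Bigl(1-\frac1q\Bigr)\ge\frac{at}{4t+a}+\frac{a^2}{4t},
\end{equation}
and $\beta$ is the positive root of $x^3-(r-t-1)x^2-(r-t)(t-1)x-(r-t)(r-1)$.
\item[$(ii)$] $\Theta_n=\theta'_n(r,t)$ and $(a,b)=(r+1-t,\,1)$, where $t$ is even, and $\beta$ is the positive root of $x^3-(r-3)x^2-(r-t)x-(r-1)(r-2)$.
\item[$(iii)$] $\Theta_n=\theta'_n(r,t)$ and $(a,b)=(r+2-t,\,1)$, where $r$ and $t$ are odd, and $\beta$ is the positive root of $x^3-(r-4)x^2-(2r-1-t)x-(r-1)(r-2)$.
\end{enumerate}
In each case, for all sufficiently large $h$,
\[
\Theta_{n_h}=\vartheta_h,\qquad\text{and}\qquad \Theta_n\ge\vartheta_h\ \text{ for all } n\ge n_h .
\]
Moreover, $\Theta_n=\beta+\frac{r-1}{\beta}+O(n^{-\gamma})$ with $\gamma=2\log_{r-1}\beta-1$.
\end{thm}

Edge cuts have even size when $r$ is even, so $(ii)$ and $(iii)$ account for all edge cuts of size at least $2$. Condition~\eqref{eq:range} holds whenever $t\ge\frac{r+2}{2}$. Indeed, its right side is then less than $\frac a2\le\frac{t-1}{2}$, which suffices for $r\ge5$, and $(r,t)=(4,3)$ is checked directly. It also holds for $t\ge\frac{3r}{8}$ and large $r$, because $\frac5{17}+\frac{25}{36}<1$. Thus Theorem~\ref{thm:exact} covers the whole range in which Fiedler's bound is optimal among graphs of all orders. For $t\sim\frac r2$, the threshold rises from about $\frac r2$ to about $\frac{1+\sqrt5}{4}r$ as the order grows.

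For $t=r-1$ we can make everything explicit. An $r$-regular graph is \emph{one-sided Ramanujan} if $\lambda_2\le2q$. Every Ramanujan graph, bipartite or not, has this property.

\begin{thm}\label{thm:ram}
Let $h^*=\bigl\lfloor2q+4+\frac{3}{q-1}\bigr\rfloor$.
\begin{enumerate}
\item[$(i)$] Every $r$-regular one-sided Ramanujan graph with at least $(r-1)^{h^*+1}+2$ vertices is $r$-connected.
\item[$(ii)$] Some $r$-regular one-sided Ramanujan graph with $(r-1)^{h^*}+2$ vertices is not $r$-connected.
\item[$(iii)$] Let $(a,t,b)=(2,r-1,r-2)$, so that $n_h=(r-1)^h+2$. If $h>h^*$ and $n\ge n_h$, then $\theta_n(r,r-1)\ge\vartheta_h>2q$, and $\theta_{n_h}(r,r-1)=\vartheta_h$.
\end{enumerate}
\end{thm}

For example, a cubic graph with $\lambda_2\le2\sqrt2$ can have a $2$-cut if it has $16386$ vertices, but not if it has $32770$ or more. The limiting threshold for cubic graphs is $2.8359\ldots$, only just above $2\sqrt2=2.8284\ldots$.

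Our lower bounds use radial test vectors, as do those of Nilli~\cite{N} and Kahale~\cite{K}. The polynomials~\eqref{eq:p} play the role that similar polynomials play in the spectral Moore bound of Cioab\u{a}, Koolen, Nozaki and Vermette~\cite{CKNV}. The link between small subgraphs of expanders and non-backtracking spectral radii is used by Hsieh, McKenzie, Mohanty and Paredes~\cite{HMMP}. The idea of attaching trees to a small graph and closing them up with an expander is due to Kahale, and was developed in~\cite{AGS,AW,MM}. Those constructions lose an error term in the eigenvalue. Exact thresholds require a construction with no such loss and with no extra vertices. We obtain one (Lemma~\ref{lem:complete}) by combining the finite free convolutions of Marcus, Spielman and Srivastava~\cite{MSS4,MSSf} with the coverings of Hall, Puder and Sawin~\cite{HPS}.

Section~\ref{sec:tools} fixes notation and states the results that we quote. Section~\ref{sec:main} proves the completion lemma, then Theorem~\ref{thm:ram}, and then Theorems~\ref{thm:limit} and~\ref{thm:exact}. Section~\ref{sec:remarks} lists what remains open. For background in spectral graph theory, see~\cite{BH}.

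\section{Definitions and Tools}\label{sec:tools}

We use a parameter $\beta\in[q,r-1]$, and with it the quantities
\[
z=\frac1\beta,\qquad \lambda=\beta+(r-1)z,\qquad \mu=r-\lambda,\qquad w=\frac1{\beta-z},\qquad \gamma=2\log_{r-1}\beta-1 .
\]
As $\beta$ increases, $\lambda$ increases from $2q$ to $r$, and $\gamma$ increases from $0$ to $1$. For a graph $H$, define
\begin{equation}\label{eq:M}
\begin{aligned}
M_H=M_H(\beta)&=\beta I+z\bigl(D(H)-I\bigr)-A(H)\\
&=\lambda I-A(H)-z\bigl(rI-D(H)\bigr)\\
&=L(H)+(1-z)\bigl(rI-D(H)\bigr)-\mu I .
\end{aligned}
\end{equation}
If $G$ is $r$-regular, then $M_G=\lambda I-A(G)$. For a deficient graph $H$, let $\beta(H)$ be the larger of $q$ and the non-backtracking spectral radius of $H$. Let $\rho(H)$ and $\gamma(H)$ be the corresponding values of $\lambda$ and $\gamma$.

\begin{lem}\label{lem:M}
Let $H$ be deficient. Then $\rho(H)<r$, and $M_H$ is positive semidefinite if and only if $\lambda\ge\rho(H)$. In that case $M_H\succeq(\lambda-\rho(H))I$. If $\lambda=\rho(H)>2q$, then $M_H$ has a positive null vector.
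\end{lem}

\begin{proof}
By the Ihara--Bass formula~\cite{B}, a real number $\beta>1$ is an eigenvalue of the non-backtracking matrix if and only if $M_H(\beta)$ is singular. Since $M_H(\beta)$ is positive definite for large $\beta$, it is positive definite for all $\beta>\beta(H)$. If $\beta(H)>q$, then $M_H(\beta(H))$ is singular and has a positive null vector, by the Perron--Frobenius theorem. The second line of~\eqref{eq:M} shows that $M_H-\lambda I$ increases with $\beta$, which gives the equivalence and the inequality. The third line shows that $M_H(r-1)$ is positive definite, so $\rho(H)<r$.
\end{proof}

Attaching a new pendant vertex $u$ to a vertex $v$ of $H$ increases the quadratic form $f^\top M_Hf$ by
\begin{equation}\label{eq:pendant}
\beta\bigl(f(u)-zf(v)\bigr)^2 .
\end{equation}
Hence $M_T$ is positive definite for every forest $T$. Direct multiplication shows that
\begin{equation}\label{eq:forest}
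M_T^{-1}(u,v)=w\,z^{d(u,v)},
\end{equation}
where $d$ denotes distance and $z^\infty=0$.

If $G$ is $r$-regular of order $n$ and $g$ is a nonconstant vector with mean $\bar g$, then the Rayleigh principle gives
\begin{equation}\label{eq:ray}
r-\lambda_2(G)\le\frac{g^\top L(G)g}{\|g\|^2-n\bar g^2}.
\end{equation}

Write $\chi(B)=\det(xI-B)$. For a monic real-rooted polynomial $p$ of degree $d$, let $\mathcal K_p(w)$ be the unique number $x$ larger than all its roots with $p'(x)/p(x)=dw$. Thus $\mathcal K_p(w)\le y$ exactly when $y$ exceeds all the roots and $p'(y)/p(y)\le dw$. The \emph{finite free convolution} $\boxplus$ is a bilinear operation on polynomials of degree $d$ that preserves real-rootedness. We need only the following properties; see~\cite[Theorems 3.3, 3.4, 4.1, 2.7 and Lemma 3.5]{MSS4}.

\begin{thm}[\cite{MSS4,MSSf}]\label{thm:mss}
\mbox{}
\begin{enumerate}
\item[$(i)$] Let $B_1,\dots,B_m$ be real symmetric $N\times N$ matrices. Let $P_1,\dots,P_m$ be independent permutation matrices, each permuting some fixed set of coordinates uniformly at random. Then $\E\,\chi\bigl(\sum P_iB_iP_i^\top\bigr)$ is real-rooted, and for some outcome no eigenvalue of $\sum P_iB_iP_i^\top$ exceeds its largest root.
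\item[$(ii)$] Let $B_1,B_2$ be symmetric with $B_i\one=c_i\one$ and $\chi(B_i)=(x-c_i)s_i(x)$. For a uniformly random permutation matrix $P$,
\[
\E\,\chi(B_1+PB_2P^\top)=(x-c_1-c_2)\,(s_1\boxplus s_2)(x).
\]
\item[$(iii)$] For real-rooted $s_1,s_2$ of equal degree and $w>0$, we have $\mathcal K_{s_1\boxplus s_2}(w)\le\mathcal K_{s_1}(w)+\mathcal K_{s_2}(w)-\frac1w$.
\end{enumerate}
\end{thm}

A \emph{random $\ell$-cover} of a graph replaces each vertex by a fibre of $\ell$ vertices, and each edge by an independent uniformly random perfect matching between two fibres. The \emph{matching polynomial} of a graph $F$ is $m_F(x)=\sum_i(-1)^im_ix^{|V(F)|-2i}$, where $m_i$ is the number of matchings with $i$ edges.

\begin{thm}[\cite{HPS}]\label{thm:hps}
Let $X$ be a connected graph, let $F$ be a random $\ell$-cover of $X$, and let $F'$ be a random $(\ell-1)$-cover. Then $\E\,\chi(A(F))=\chi(A(X))\cdot\E\,m_{F'}$.
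\end{thm}

\section{Main Results}\label{sec:main}

\subsection{A completion lemma}

\begin{lem}\label{lem:complete}
Let $T$ be a graph with $M_T$ positive definite. Let $U$ be an independent set of $T$ whose size $N$ is a positive multiple of $2(r-1)$, and let $\Gamma$ be the principal submatrix of $M_T^{-1}$ on $U$. Suppose that
\begin{equation}\label{eq:trace}
\tr\Gamma-\frac1N\one^\top\Gamma\one\le(N-1)w .
\end{equation}
Then there is a simple $(r-1)$-regular graph $F$ on $U$ such that $f^\top M_{T\cup F}f\ge0$ for every vector $f$ that sums to zero on $U$. Condition~\eqref{eq:trace} always holds when $T$ is a forest.
\end{lem}

\begin{proof}
For a forest, \eqref{eq:forest} shows that $\Gamma$ is nonnegative with diagonal entries $w$. This gives~\eqref{eq:trace}.

In general, let $\Gamma_0$ be the compression of $\Gamma$ to $\one^\perp$. Its trace is the left side of~\eqref{eq:trace}. If the restriction $u$ of $f$ to $U$ lies in $\one^\perp$, then
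\begin{equation}\label{eq:schur}
f^\top M_Tf\ge\max_{v\in\one^\perp}\bigl(2u^\top v-v^\top\Gamma v\bigr)=u^\top\Gamma_0^{-1}u .
\end{equation}
Let $B$ be the symmetric matrix that acts as $-\Gamma_0^{-1}$ on $\one^\perp$ and satisfies $B\one=-r\one$. Write $\chi(B)=(x+r)s_2(x)$. The roots of $s_2$ are negative and $s_2'(0)/s_2(0)=\tr\Gamma_0$, so $\mathcal K_{s_2}(w)\le0$.

Let $F$ be a random $\ell$-cover of $K_{r-1,r-1}$ with vertex set $U$, where $N=2(r-1)\ell$. Every outcome is simple and $(r-1)$-regular. We can write $A(F)=\sum_eP_eB_eP_e^\top$, where $e$ runs over the edges of $K_{r-1,r-1}$, the matrix $B_e$ is that of a fixed matching between the two fibres of $e$, and $P_e$ permutes one of these fibres at random. By Theorems~\ref{thm:mss}$(i)$ and~\ref{thm:hps}, the polynomial
\[
s_1(x)=\frac{\E\,\chi(A(F))}{x-r+1}=x^{2r-4}(x+r-1)\,\E\,m_{F'}(x)
\]
is real-rooted.

\medskip
\noindent\emph{Claim.} $\mathcal K_{s_1}(w)\le y$, where $y=\beta+(r-2)z$.

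\smallskip
\noindent\emph{Proof of the Claim.} We use the recursion of Heilmann and Lieb~\cite{HL}. Fix $x\ge y$ and an outcome $F'$. We show by induction that every induced subgraph $J$ of $F'$ satisfies $m_J(x)>0$ and
\[
\frac{m_J(x)}{m_{J-v}(x)}\ge x-z\deg_J(v)\qquad(v\in V(J)).
\]
We have $m_J=x\,m_{J-v}-\sum_{v'\sim v}m_{J-v-v'}$. Each neighbor $v'$ of $v$ has degree at most $r-2$ in $J-v$, so $m_{J-v}/m_{J-v-v'}\ge\beta$ by induction. The inequality follows. Its right side is at least $y-(r-1)z=1/w>0$, which completes the induction.

Since $m_{F'}'=\sum_vm_{F'-v}$, we get $m_{F'}'(x)\le(N-2r+2)\,w\,m_{F'}(x)$, and this survives taking expectations. Each of the other $2r-3$ factors of $s_1$ contributes at most $1/y\le w$ to $s_1'/s_1$. Hence $s_1>0$ on $[y,\infty)$ and $s_1'(y)/s_1(y)\le(N-1)w$, as claimed.

\medskip
Let $P$ be a uniformly random permutation matrix, independent of $F$. By Theorem~\ref{thm:mss}$(ii)$ and bilinearity,
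\[
\E\,\chi\bigl(A(F)+PBP^\top\bigr)=(x+1)\,(s_1\boxplus s_2)(x).
\]
By Theorem~\ref{thm:mss}$(iii)$, the roots of this polynomial are at most $y-1/w=(r-1)z$. By Theorem~\ref{thm:mss}$(i)$, some outcome has all its eigenvalues at most $(r-1)z$. After relabeling $F$ by $P$, we may assume that $A(F)+B\preceq(r-1)zI$. Now~\eqref{eq:schur} gives
\[
f^\top M_{T\cup F}f=f^\top M_Tf+u^\top\bigl((r-1)zI-A(F)\bigr)u\ge u^\top\bigl((r-1)zI-A(F)-B\bigr)u\ge0 .\qedhere
\]
\end{proof}

\subsection{Regular graphs containing a given subgraph}

\begin{prop}\label{prop:upper}
For each deficient graph $H$ there are positive constants $C$ and $n_0$, depending only on $H$ and $r$, with the following property. If $n\ge n_0$, the product $rn$ is even, and $\lambda-\rho(H)\ge Cn^{-\gamma}$, then some $r$-regular graph $G$ of order $n$ contains $H$ and has $\lambda_2(G)\le\lambda$.
\end{prop}

\begin{proof}
Give each vertex $x$ of $H$ exactly $r-\deg_H(x)$ new children, and give each new vertex $r-1$ children until depth $h$ is reached. Choose $h$ as large as possible so that the resulting graph $T_0$ has at most $n/2$ vertices. Then $(r-1)^h\ge cn$ for a constant $0<c\le1$, and $h\ge2$ when $n$ is large.

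We add a forest to reach the right order. Let $T_0$ have $N_0$ vertices at depth $h$ and $u_0$ other vertices. The degree sum shows that $N_0+ru_0$ is even. Let $N$ be the largest multiple of $2(r-1)$ for which the integer
\[
e=\tfrac12\bigl(N_0+r(n-u_0-N)-N\bigr)
\]
is nonnegative, and put $u_1=n-u_0-N$. Then $e<r^2-1$ and $(r+1)u_1=n-u_0-N_0+2e\ge n/2$, so $u_1\ge2e$ for large $n$. Add to $T_0$, as new components, $u_1-2e$ stars $K_{1,r}$ and $e$ double stars whose two centers have degree $r$. These have $ru_1-2e=N-N_0$ leaves in all. The resulting graph $T$ has order $n$. Its leaves form an independent set $U$ of size $N$, and its other vertices have degree $r$.

By Lemma~\ref{lem:M} and~\eqref{eq:pendant}, $M_T$ is positive definite. Let $v,v'$ be leaves of $T_0$ descending from $x,x'\in V(H)$. Take as coordinates the values of $f$ on $H$ and the differences appearing in~\eqref{eq:pendant}. The form $f^\top M_{T_0}f$ is block diagonal in these coordinates, and inverting it gives
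\[
\Gamma(v,v')=z^{2h}M_H^{-1}(x,x')+z\sum_uz^{d(u,v)+d(u,v')}.
\]
Here $u$ runs over the common ancestors of $v$ and $v'$ outside $H$, where a vertex counts as its own ancestor. The matrix $M_H$ is positive definite with nonpositive off-diagonal entries, so $M_H^{-1}$ is nonnegative. Its entries are at most $1/(\lambda-\rho(H))$ by Lemma~\ref{lem:M}.

Together with~\eqref{eq:forest}, this shows that $\Gamma$ is nonnegative and that its diagonal entries are at most $w+z^{2h}/(\lambda-\rho(H))$. Also, every $v\in U$ has a sibling $v'\in U$, and $\Gamma(v,v')\ge z^3$. Therefore
\[
\tr\Gamma-\frac1N\one^\top\Gamma\one\le(N-1)w+\frac{Nz^{2h}}{\lambda-\rho(H)}-z^3 .
\]
Since $Nz^{2h}\le n(r-1)^{-(1+\gamma)h}\le c^{-2}n^{-\gamma}$ and $z\ge\frac1{r-1}$, condition~\eqref{eq:trace} holds with $C=c^{-2}(r-1)^3$. Lemma~\ref{lem:complete} gives an $r$-regular graph $G=T\cup F$ for which $\lambda I-A(G)$ is positive semidefinite on a hyperplane. Hence $\lambda_2(G)\le\lambda$.
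\end{proof}

In particular, for all large $n$ with $rn$ even, $H$ lies in a graph of order $n$ with $\lambda_2\le\rho(H)+o(1)$. If $\rho(H)>2q$, the error is $O(n^{-\gamma(H)})$, since $\gamma$ increases with $\lambda$. The matching lower bound is as follows.

\begin{prop}\label{prop:lower}
Let $H$ be deficient with $\rho(H)>2q$. Every $r$-regular graph $G$ of order $n$ that contains $H$ satisfies $\lambda_2(G)\ge\rho(H)-O(n^{-\gamma(H)})$.
\end{prop}

\begin{proof}
Take $\lambda=\rho(H)$, and let $\phi$ be a positive null vector of $M_H$. On $V(G)$ define
\[
f(v)=\max_{x\in V(H)}\phi(x)z^{d(x,v)}.
\]
Every neighbor $v'$ of $v$ has $f(v')\ge zf(v)$. If $f(v)>0$ and the maximum is attained at some $x\ne v$, then a neighbor closer to $x$ has value at least $\beta f(v)$, so $(A(G)f)(v)\ge\lambda f(v)$. If it is attained at $x=v$, the same inequality follows from $M_H\phi=0$ and $f\ge\phi$ on $H$. Thus $f^\top L(G)f\le\mu\|f\|^2$.

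Let $h=\lfloor\log_{r-1}n\rfloor$. There are $O((r-1)^i)$ vertices at distance $i$ from $H$, and $(r-1)z>1$, so $\sum_vf(v)=O(nz^h)$. Hence $n\bar f^2=O(n^{-\gamma})$, while $\|f\|\ge\|\phi\|$. Now apply~\eqref{eq:ray}.
\end{proof}

\subsection{Exact bounds for joins}

A \emph{join of type $(a,t,b)$} is a graph $H=H[A]\vee H[S]$ with $|A|=a$ and $|S|=t$, in which the vertices of $A$ have degree $r$ and those of $S$ have degree $r-b$, where $b\ge1$. The three cases of Theorem~\ref{thm:exact} correspond to the \emph{standard joins}
\[
H_t=K_{r+1-t}\vee\overline{K_t},\qquad
K_{r+1-t}\vee\overline{\tfrac t2K_2},\qquad
\overline{\tfrac{r+2-t}{2}K_2}\vee\overline{C_t}.
\]

Fix a type and $h\ge4$. Let $Q_h$ be the tridiagonal matrix with rows indexed by $0,\dots,h$, whose entries on and next to the diagonal are, row by row,
\[
(r-t,\ t),\quad(a,\ r-a-b,\ b),\quad(1,\ 0,\ r-1),\quad\dots,\quad(1,\ 0,\ r-1),\quad(1,\ r-1).
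\]
It is symmetric with respect to the weights $\ell_0=a$, $\ell_1=t$ and $\ell_i=tb(r-1)^{i-2}$ for $2\le i\le h$, which sum to $n_h$. It has $h+1$ distinct real eigenvalues, of which the largest is $r$.

Let $\phi$ be an eigenvector with eigenvalue $\lambda=r-\mu<r$ and $\phi_0=1$; in this subsection $\lambda$ may be less than $2q$. Put $d_i=\phi_i-\phi_{i+1}$ for $i<h$, and $d_h=0$. The eigenvalue equations read
\begin{equation}\label{eq:flux}
td_0=\mu,\qquad bd_1-ad_0=\mu\phi_1,\qquad(r-1)d_i-d_{i-1}=\mu\phi_i\quad(2\le i\le h).
\end{equation}
Subtracting consecutive equations gives
\begin{equation}\label{eq:d}
d_i=\frac{d_0\,p_i(\lambda)}{b(r-1)^{i-1}}\qquad(1\le i\le h).
\end{equation}
So the eigenvalues of $Q_h$ other than $r$ are the roots of $p_h$, and $\vartheta_h$ is its second largest eigenvalue.

Now take $\lambda=\vartheta_h$. The roots of consecutive polynomials in~\eqref{eq:p} strictly interlace, so $d_i>0$ for $i<h$. Put $c=-\phi_h=d_{h-1}/\mu$ and $g_i=\phi_i+c$. Then $g_0>\dots>g_h=0$. Since $\sum\ell_i\phi_i=0$, we have
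\begin{equation}\label{eq:mass}
\sum_i\ell_ig_i=n_hc .
\end{equation}

Given an $r$-regular graph $G$ of order $n$ and a nonempty set $A\subseteq V(G)$, let $V_i$ be the set of vertices at distance $i$ from $A$. Let $g$ equal $g_i$ on $V_i$ for $i<h$ and $0$ elsewhere, and put $f=g-c\one$ and $R=L(G)f-\mu f$. A vertex of $V_i$ with $2\le i<h$ has a neighbor in $V_{i-1}$ and at most $r-1$ neighbors in $V_{i+1}$. Hence $R\le0$ at that vertex, by~\eqref{eq:flux}. It follows that
\begin{equation}\label{eq:Phi}
\Phi:=g^\top L(G)g-\mu\bigl(\|g\|^2-n\bar g^2\bigr)\le g_0\sum_{v\in V_0}R(v)+g_1\sum_{v\in V_1}R(v)+\mu n\bar g(\bar g-c).
\end{equation}
By~\eqref{eq:ray}, $\lambda_2(G)\ge\vartheta_h$ whenever $\Phi\le0$ and $g$ is nonconstant.

\begin{prop}\label{prop:join}
Let $h\ge4$.
\begin{enumerate}
\item[$(i)$] If an $r$-regular graph $G$ of order $n\ge n_h$ contains a join of type $(a,t,b)$, then $\lambda_2(G)\ge\vartheta_h$.
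\item[$(ii)$] Each standard join lies in an $r$-regular graph $G$ of order $n_h$ with $\lambda_2(G)\le\max\{\vartheta_h,2q\}$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Take $V_0=A$, so that $V_1=S$. By~\eqref{eq:flux}, $R=0$ on $A$. Each vertex of $S$ has at most $b$ neighbors in $V_2$, so $R\le0$ on $S$. Also $|V_i|\le\ell_i$ for all $i\le h$, so $\bar g\le c$ by~\eqref{eq:mass}. Thus $\Phi\le0$.

$(ii)$ Let $T$ be the forest with root set $V_1=S$ and further levels $V_2,\dots,V_h$, in which each root has $b$ children and each other vertex outside $V_h$ has $r-1$ children. Since $tb(r-1)$ is even, $|V_h|$ is a multiple of $2(r-1)$. Apply Lemma~\ref{lem:complete} with $U=V_h$ and $\beta=q$, and let $G=H\cup T\cup F$, where $H$ is the standard join.

The partition into $V_0=A,V_1,\dots,V_h$ is equitable with quotient matrix $Q_h$. So it suffices to bound the Rayleigh quotient of a vector $f$ that sums to zero on every level. For such $f$ the edges between $A$ and $S$ contribute nothing, and
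\[
f^\top\bigl(2qI-A(G)\bigr)f=f^\top M_{T\cup F}f+f_A^\top\bigl(2qI-A(H[A])\bigr)f_A+f_S^\top\Bigl(\frac{r-b}{q}I-A(H[S])\Bigr)f_S .
\]
The first term is nonnegative by the choice of $F$. If the complement of a graph has maximum degree at most $2$, then the Rayleigh quotient of the graph on $\one^\perp$ is at most $1$. This handles the second term. It also handles the third when $b=1$, since then $\frac{r-b}{q}=q>1$. In the remaining case $H=H_t$ and $S$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
Take $(a,t,b)=(2,r-1,r-2)$. Here $p_1(2q)=2q+1$ and $p_2(2q)=2q^2+1$, and solving the recursion gives
\[
p_i(2q)=q^{i-2}\bigl(q(2q+1)-(i-1)(q-1)\bigr)\qquad(i\ge1).
\]
Since $1+\frac{q(2q+1)}{q-1}=2q+4+\frac3{q-1}$, interlacing shows that $\vartheta_h\le2q$ if and only if $h\le h^*$. Note that $h^*\ge\lfloor6+2\sqrt6\rfloor=10$. Proposition~\ref{prop:join}$(ii)$, applied to $H_{r-1}$, now proves $(ii)$ and the upper bound in $(iii)$. Part $(i)$ follows from $(iii)$, so only the lower bound remains.

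Let $h>h^*$, and let $G$ be $r$-regular of order $n\ge n_h$ with $\kappa(G)\le t$. For $A\subseteq V(G)$, let $\partial A$ be the set of vertices outside $A$ that have a neighbor in $A$. Choose a smallest nonempty set $A$ with $|\partial A|\le t$ and $A\cup\partial A\ne V(G)$. Then $2\le|A|\le n/2$. We have $|\partial A|=t$, since otherwise any vertex could be removed from $A$. Each vertex of $\partial A$ has at least two neighbors in $A$, since otherwise its only neighbor could be removed.

Write $|A|=2+\delta$, and let $2t+\Delta$ be the number of edges between $A$ and $\partial A$. Then
\[
0\le\Delta\le t\min\{\delta,\,t-1\}.
\]
Use the vector $g$ with $V_0=A$. At most $t(t-1)-\Delta$ edges join $V_1$ to $V_2$. Hence~\eqref{eq:flux} and~\eqref{eq:mass} give
\[
\sum_{v\in V_0}R(v)=\Delta d_0-\mu\delta,\qquad\sum_{v\in V_1}R(v)\le-\Delta d_0,\qquad\bar g\le c+\frac{\delta g_0}{n}.
\]
Substituting in~\eqref{eq:Phi} and using $td_0=\mu$, we obtain
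\begin{equation}\label{eq:last}
\Phi\le\Delta d_0^2-\mu\delta g_0(1-\bar g)\le\mu\bigl(d_0\min\{\delta,t-1\}-\delta g_0(1-\bar g)\bigr).
\end{equation}

Since $\lambda=\vartheta_h>2q$, we have $d_0\le(q-1)^2/q^2\le1-\frac1q$. For $2\le i<h$ we have $d_{i-1}=\lambda d_i-q^2d_{i+1}$, and downward induction from $d_h=0$ gives $d_{i-1}\ge qd_i$. By~\eqref{eq:d}, $d_1/\mu=\frac{\lambda+1}{(r-1)(r-2)}\le2$. As $h\ge11$, it follows that
\[
c\le2q^{-9}<\tfrac19,\qquad 1\le g_0<\tfrac{10}9,\qquad n>q^{22}.
\]
If $\delta\le3(t-1)$, then $\bar g\le2q^{-9}+4q^{-20}<\frac1q$, so $1-\bar g\ge d_0$. If $\delta>3(t-1)$, then $\bar g\le c+\frac{g_0}2\le\frac23$, so $\delta(1-\bar g)\ge t-1$. In both cases~\eqref{eq:last} gives $\Phi\le0$.
\end{proof}

\subsection{The limiting threshold}

A \emph{$t$-edge-piece} is a deficient graph $H$ with $\sum_v(r-\deg_H(v))\le t$. A larger $r$-regular graph containing a $t$-piece has $\kappa\le t$, and one containing a $t$-edge-piece has $\kappa\le\kappa'\le t$. For every $t\ge1$, subdividing one edge of $K_{r+1}$ gives a $t$-piece.

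\begin{prop}\label{prop:reduce}
Let $1\le t\le r-1$. Let $\mathcal H$ be the family of $t$-pieces, or the family of $t$-edge-pieces if that is nonempty. Then $\rho(H)>2q$ for all $H\in\mathcal H$, and $\rho(H)$ attains a minimum $\rho$ at some $H_0\in\mathcal H$. The corresponding threshold, $\theta_n(r,t)$ or $\theta'_n(r,t)$, equals $\rho+O(n^{-\gamma(H_0)})$.

Moreover, let $G$ be a sufficiently large $r$-regular graph with $\kappa(G)\le t$, respectively $\kappa'(G)\le t$. If $\lambda_2(G)\le\rho$, then $G$ contains some $H\in\mathcal H$ with $\rho(H)=\rho$.
\end{prop}

\begin{proof}
If $\rho(H)=2q$, then Proposition~\ref{prop:upper} gives arbitrarily large graphs with $\kappa\le r-1$ and $\lambda_2\le2q+o(1)$. This contradicts Theorem~\ref{thm:ram}$(iii)$.

For an edge-piece, let $A=V(H)$. For either kind of piece, evaluating the third form of~\eqref{eq:M} at the indicator vector of $A$, with $\lambda=\rho(H)$, gives
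\begin{equation}\label{eq:size}
|A|\le\frac{rt}{r-\rho(H)}.
\end{equation}
Thus, once one member of $\mathcal H$ is known, only finitely many can do better. So the minimum is attained, and Proposition~\ref{prop:upper} gives the upper bound on the threshold.

Let $G$ be as in the statement. If $G$ is disconnected, then $\lambda_2(G)=r$. Otherwise, delete a minimum cut and let $A$ be the vertex set of a smallest remaining component. Then $G$ contains a member $H$ of $\mathcal H$: in the vertex case it consists of the edges meeting $A$, and in the edge case it is $G[A]$. Applying~\eqref{eq:ray} to the indicator vector of $A$ gives $r-\lambda_2(G)\le2rt/|A|$. So either $\lambda_2(G)>\frac{r+\rho}2$, or $|A|\le4rt/(r-\rho)$. The second alternative leaves finitely many possibilities for $H$. Proposition~\ref{prop:lower}, applied to each of them, proves the remaining assertions.
\end{proof}

Proposition~\ref{prop:reduce} and Lemma~\ref{lem:M} prove Theorem~\ref{thm:limit}$(i)$.

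\subsection{Optimal pieces}

Let $H$ be a standard join and let $\lambda=\rho(H)$, so that $\lambda>2q$. The partition $\{A,S\}$ is equitable, so the positive null vector of $M_H$ is constant on each part. Its equation on $A$ shows that the two values are proportional to $1$ and $1-\mu/t$. In particular $\mu<t$. Its equation on $S$ is then
\begin{equation}\label{eq:join}
b(1-z)=\mu+\frac{a\mu}{t-\mu}.
\end{equation}
Since $\mu=(1-z)(r-1-\beta)$, this is equivalent to
\[
b(\lambda+t-r)=(r-1-\beta)(\lambda+a+t-r).
\]
Multiplying by $\beta$ gives the three cubics in Theorem~\ref{thm:exact}. Each has just one positive root, by Descartes' rule of signs.

We now compare the standard joins with all other pieces. Let $2q<\lambda<r$. The number $\nu$ in~\eqref{eq:tau} satisfies $\nu=\frac{\mu}{\beta-1}$ and $\mu+\nu=r-1-\beta$. For $k>\mu$ and $x\ge0$, put
\[
X(k)=\frac{(\beta+1)(k-\mu)}{k+\nu},\qquad Y(k)=\frac{k(r+1-k)}{X(k)},\qquad \sigma(x)=\frac{x}{\lambda-z(r-x)}.
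\]
The function $X$ is strictly increasing in both $k$ and $\lambda$, and $X(k)<r$. The function $\sigma$ is strictly increasing in $x$, and $\sigma(X(k))=1-\mu/k$.

\begin{lem}\label{lem:XY}
Let $1\le t\le r-1$.
\begin{enumerate}
\item[$(i)$] Let $H$ be a $t$-piece with $\rho(H)\le\lambda$ and with $K$ edges between $A$ and $S$. Then $k=K/|A|$ satisfies $\mu<k\le t$, $K/|S|\le X(k)$ and $Y(k)\le t$.
\item[$(ii)$] If an integer $k$ satisfies $\mu<k\le t$ and $k(r+1-k)\le t\lfloor X(k)\rfloor$, then $\rho(r,t)\le\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Clearly $k\le|S|\le t$. Put $x=K/|S|$, and let $f$ equal $1$ on $A$ and $\sigma(x)$ on $S$. Then
\[
0\le f^\top M_Hf=K\Bigl(1-\frac\mu k-\sigma(x)\Bigr).
\]
Hence $k>\mu$ and $x\le X(k)$. The average degree of $H[A]$ is $r-k$, so $|A|\ge r+1-k$. Therefore $k(r+1-k)\le K\le tX(k)$.

$(ii)$ Let $A$ be a clique of order $r+1-k$, and arrange $t$ further vertices $S$ in a cyclic order. Join the successive vertices of $A$ to successive intervals of $k$ vertices of $S$. The degrees in $S$ differ by at most one, so they are at most $\lfloor X(k)\rfloor<r$. Deleting isolated vertices leaves a $t$-piece $H$.

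Let $f$ equal $1$ on $A$ and $\sigma(\deg s)$ at $s\in S$. Then $M_Hf$ vanishes on $S$, and on $A$ it is at least $k-\mu-k\sigma(X(k))=0$. Since $f>0$ and the off-diagonal entries of $M_H$ are nonpositive, $M_H$ is positive semidefinite.
\end{proof}

\begin{prop}\label{prop:vertex}
Suppose that~\eqref{eq:range} holds, and let $\lambda=\rho(H_t)$. Then $Y(t)=t$, and $Y(k)>t$ for $\mu<k<t$. Consequently $H_t$ is the only $t$-piece $H$ with $\rho(H)\le\lambda$.
\end{prop}

\begin{proof}
Here $a=r+1-t$ and $b=t-1$. Equation~\eqref{eq:join} rearranges to $\sigma(a)=1-\mu/t$, so $X(t)=a$ and $Y(t)=t$.

The left side of~\eqref{eq:join} exceeds $(t-1)(1-\frac1q)$. The right side increases with $\mu$, and at $\mu=\frac{at}{4t+a}$ it equals the right side of~\eqref{eq:range}. Hence $\mu>\frac{at}{4t+a}$, that is, $4t\mu>a(t-\mu)$. For $\mu<k<t$, we now have
\begin{align*}
\frac{k(r+1-k)-tX(k)}{t-k}&=k-a+\frac{at(\mu+\nu)}{(t-\mu)(k+\nu)}\\
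&\ge k+\frac{at\mu}{(t-\mu)k}-a\ \ge\ 2\sqrt{\frac{at\mu}{t-\mu}}-a\ >\ 0 .
\end{align*}
So $Y(k)>t$.

By Lemma~\ref{lem:XY}$(i)$, a piece with $\rho(H)\le\lambda$ must have $k=t$. Then $|S|=t$, every vertex of $A$ is adjacent to all of $S$, and $|A|\le X(t)=r+1-t$. Thus $H=H_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}$(ii)$]
If $\rho(r,t)\le\lambda$, then Lemma~\ref{lem:XY}$(i)$ gives $\tau(\lambda)\le t$. This is the first assertion.

For the second, put $s=t-3\ge\tau(\lambda)$. Let $k$ minimize $Y$ on $(\mu,s]$, so that $Y(k)\le s$. Suppose first that $t\ge\frac{r+2}2$. If $\lambda<\rho(H_t)$, then Proposition~\ref{prop:vertex} and the monotonicity of $X$ in $\lambda$ give $Y(k)>t$, a contradiction. Hence $\rho(r,t)\le\lambda$. We may therefore assume that $r\ge2s+5$.

If $k=s$, then $r+1-s\le X(s)$, and Lemma~\ref{lem:XY}$(ii)$ gives $\rho(r,t)\le\rho(r,s)\le\lambda$. Otherwise $Y'(k)=0$. Put $k'=\lceil k\rceil\le s$. As a polynomial in $y$,
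\[
y(y+\nu)(r+1-y)-(\beta+1)Y(k)(y-\mu)=(y-k)^2(r+1-\nu-2k-y),
\]
because the left side has a double root at $k$. We have $(k'-k)^2\le k'-\mu$ and $r+1-\nu-2k-k'\le r-\nu-\mu=\beta+1$. Setting $y=k'$ therefore gives
\[
Y(k')\le Y(k)+1\le s+1 .
\]

The equation $Y'(k)=0$ also gives $\frac1{k-\mu}<\frac1k+\frac1{k+\nu}$. Hence $\mu<\frac k2$, so $\frac\nu k<\frac1{2(\beta-1)}$, and
\[
X(k')\ge X(k)>\frac{\beta+1}{2+\nu/k}>\frac{2(\beta^2-1)}{4\beta-3}\ge\frac\beta2 .
\]
Next, $\lambda>r-\frac s2>\frac{3r}4$ and $\beta\ge\frac\lambda2$, so $\beta=\lambda-\frac{r-1}\beta>r-\frac s2-\frac83>s+2$. It follows that $2\lfloor X(k')\rfloor\ge s+1$. Thus
\[
k'(r+1-k')\le(s+1)X(k')<(s+1)\bigl(\lfloor X(k')\rfloor+1\bigr)\le t\lfloor X(k')\rfloor ,
\]
and Lemma~\ref{lem:XY}$(ii)$ applies.
\end{proof}

\begin{prop}\label{prop:edge}
In cases $(ii)$ and $(iii)$ of Theorem~\ref{thm:exact}, let $\lambda=\rho(H_0)$, where $H_0$ is the standard join. Every $t$-edge-piece $H$ with $\rho(H)\le\lambda$ is a join of type $(a,t,1)$ and has $\rho(H)=\lambda$.
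\end{prop}

\begin{proof}
Put $m=a+t$ and $\varepsilon=\mu/t$. Equation~\eqref{eq:join} reads
\begin{equation}\label{eq:edge}
(1-z)(t-\mu)=\mu(m-\mu),
\end{equation}
which implies $\mu<1$. Let $H$ have order $m'$, and put $K=\sum_v(r-\deg_Hv)\le t$. If $m'\le r$, then $K\ge m'(r+1-m')\ge r$. Hence $m'\ge r+1$.

Choose a set $S$ of $t$ vertices containing all vertices of degree less than $r$. Let $f$ equal $1-\varepsilon$ on $S$ and $1$ elsewhere. At most $t(m'-t)$ edges leave $S$, so the third form of~\eqref{eq:M} gives
\[
0\le f^\top M_Hf\le(1-\varepsilon)\,\Psi(m',K),\qquad
\Psi(m',K)=(1-\varepsilon)\bigl((1-z)K-\mu t\bigr)-\mu(m'-t).
\]
The function $\Psi$ strictly decreases in $m'$ and strictly increases in $K$, and $\Psi(m,t)=0$ by~\eqref{eq:edge}.

The case $m'<m$ can occur only when $r$ and $t$ are odd and $m'=r+1$. Then $K$ is even, so $K\le t-1$, and~\eqref{eq:edge} gives
\[
\Psi(m',K)\le\mu-(1-\varepsilon)(1-z)=\mu-\frac{\mu(m-\mu)}t<0 .
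\]
This is impossible. Hence $(m',K)=(m,t)$, all $t(m-t)$ possible edges leave $S$, and $f^\top M_Hf=0$. So $M_Hf=0$, which gives $\rho(H)=\lambda$ by Lemma~\ref{lem:M}. The equations $(M_Hf)(s)=0$ for $s\in S$ show that the vertices of $S$ all have the same degree. Since $K=t$, that degree is $r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $H_0$ be the standard join for the case in question, and let $\rho=\rho(H_0)$. By Propositions~\ref{prop:vertex} and~\ref{prop:edge}, $\rho$ is the minimum in Proposition~\ref{prop:reduce}, and it is attained only by joins of type $(a,t,b)$. With~\eqref{eq:join}, this proves the asymptotic formula.

Propositions~\ref{prop:upper} and~\ref{prop:join}$(i)$ show that $\vartheta_h\le\rho$ for all $h\ge4$. Let $h$ be large, and let $G$ be one of the graphs over which $\Theta_n$ is minimized, with $n\ge n_h$. By Proposition~\ref{prop:reduce}, either $\lambda_2(G)>\rho$ or $G$ contains a join of type $(a,t,b)$. In both cases $\lambda_2(G)\ge\vartheta_h$.

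Finally, Proposition~\ref{prop:join}$(ii)$ gives $\Theta_{n_h}\le\max\{\vartheta_h,2q\}$. Since $\Theta_{n_h}\to\rho>2q$, the maximum is $\vartheta_h$ for large $h$.
\end{proof}

\begin{rem}
The exponent $\gamma$ in Theorem~\ref{thm:exact} cannot be improved. For $\lambda>2q$ and $h\ge1$, the recursion~\eqref{eq:p} gives
\[
p_h(\lambda)=C_1(\lambda)\beta^h+C_2(\lambda)\bigl((r-1)z\bigr)^h
\]
with smooth functions $C_1$ and $C_2$. These have no common zero, because $p_1$ and $p_2$ have none. From $p_h(\vartheta_h)=0$ and $\vartheta_h\to\rho$ we get $C_1(\rho)=0$, and so $C_2(\rho)\ne0$. As $\vartheta_h\le\rho$, it follows that $|C_1(\vartheta_h)|$, and hence $\rho-\vartheta_h$, is at least a positive constant times $n_h^{-\gamma}$ for large $h$.
\end{rem}

\section{Concluding Remarks}\label{sec:remarks}

Three questions remain open.

First, we know the thresholds exactly only at the orders $n_h$. At other large orders we have an error term, and we have not treated orders comparable to $r$, where the open cases of~\cite{OS} lie. Between $n_h$ and $n_{h+1}$ the last level cannot in general be chosen equitably, and we do not know its optimal structure. The same obstacle accounts for the factor of about $r-1$ between the two orders in Theorem~\ref{thm:ram}.

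Second, when~\eqref{eq:range} fails, $\rho(r,t)$ is a minimum over the finitely many pieces allowed by~\eqref{eq:size}, but we have no closed form for it. The loss of $3$ in Theorem~\ref{thm:limit}$(ii)$ comes entirely from rounding $k$ and $X(k)$ to integers. It would be interesting to describe the optimal pieces in this range.

Third, Theorem~\ref{thm:ram}$(i)$ applies to Ramanujan graphs in the usual sense, but our construction does not control the least eigenvalue. Are there $r$-regular graphs of order $r^{(2-o(1))\sqrt r}$ that are not $r$-connected and have all their nontrivial eigenvalues in $[-2\sqrt{r-1},\,2\sqrt{r-1}]$?

\end{document}
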